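# Coverage of Adaptively Robust Empirical Bayes Confidence Intervals: A Sharp Validity Condition and the Order of the Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurisu, Ishihara and Sugasawa (2021) proposed empirical Bayes confidence intervals based on $\gamma$-divergence for the Fay–Herriot model with outlying areas. They bounded the coverage error by $O((\omega\rho)^{1/4}+\gamma)$, where $\omega$ is the contamination ratio and $\rho$ measures the overlap between outlying and regular areas. They also suggested that the $\gamma$ term only increases coverage. We show that this can fail, and we give a necessary and sufficient condition for it to hold at all levels of at least 90%. The condition is met whenever the sampling variances are at least $0.42$. Under it, the interval with data-selected $\gamma$ has coverage at least $1-\alpha-C(\omega\rho+m^{-1})$ for $m$ areas, uniformly over all contamination distributions. Neither term can be improved in order. For fixed $\gamma$, a one-dimensional calibration removes the $\gamma$ term and leaves a two-sided error of $O(\omega\rho+m^{-1})$ at every level.

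## 1 Introduction

Small area estimation improves noisy direct estimates by pooling information across areas. Its standard area-level model is that of Fay and Herriot (1979),
$$
y_i\mid\theta_i\sim N(\theta_i,D_i),\qquad \theta_i\sim N(x_i^\top\beta,A),\qquad i=1,\dots,m, \tag{1}
$$
with known variances $D_i$ and unknown $\psi=(\beta,A)$. Under (1), the empirical Bayes interval for $\theta_i$ (Cox, 1975; Morris, 1983) has coverage error $O(m^{-1})$, which can be reduced further (Chatterjee, Lahiri and Li, 2008; Yoshimori and Lahiri, 2014).

A few outlying areas can spoil this interval. Robust point estimators were developed by Ghosh, Maiti and Roy (2008), Sinha and Rao (2009) and Sugasawa (2020). Kurisu, Ishihara and Sugasawa (2021), hereafter KIS, constructed robust intervals from the $\gamma$-divergence, together with a rule for selecting $\gamma$. Their Theorem 4 gives the coverage probability under Huber contamination as
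$$
1-\alpha+O\{(\omega\rho)^{1/4}+\gamma\}. \tag{2}
$$
It requires a non-random $\gamma$, a second moment for the contamination, and $\omega\rho$ decaying polynomially in $m$. Since $\gamma$ is bounded away from zero, (2) does not establish validity even in the limit. KIS suggest, without proof, that the $\gamma$ term is positive.

We improve (2) in three ways.

First, we identify the $\gamma$ term and find exactly when it is positive at all levels of at least 90% (Theorem 1).

Second, we replace $(\omega\rho)^{1/4}$ by $\omega\rho+m^{-1}$, with no moment or decay assumption (Theorem 2). A calibrated interval has this error and no $\gamma$ term (Theorem 3).

Third, we treat the interval with data-selected $\gamma$, whose coverage KIS studied only in the absence of outlying areas. Its undercoverage is at most of order $\omega\rho+m^{-1}$ (Theorem 4), and both terms are attained (Proposition 2).

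Other approaches relax the normal linking model in different ways. Burris and Hoff (2020) obtain exact area-specific coverage, and Armstrong, Kolesár and Plagborg-Møller (2022) protect against all priors with given moments. Neither interval reduces to the standard one under (1). Chen, Hirose and Lahiri (2024) allow a known non-normal family. Kim and Sen (2026) and Xie (2026) estimate the prior nonparametrically, and Xie shows that the conditional coverage error is then logarithmic. None of these works treats the $\gamma$-divergence interval. The $O(\omega\rho)$ bias of $\gamma$-divergence estimators, which underlies our remainder, is due to Fujisawa and Eguchi (2008). We prove the version that we need.

## 2 Robust intervals for small area parameters

### 2.1 Intervals based on $\gamma$-divergence

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, let $\bar\Phi=1-\Phi$, and let $c=z_{\alpha/2}$. For an area with data $(y,x,D)$, put
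$$
V=A+D,\quad \lambda=\frac DA,\quad Z=\frac{y-x^\top\beta}{\sqrt V},\quad \kappa=(2\pi V)^{-\gamma/\{2(1+\gamma)\}},\quad w(z)=\kappa e^{-\gamma z^2/2}.
$$
The robust posterior mean and variance of KIS are
$$
\tilde\theta^{(\gamma)}=y-w(Z)\frac DV(y-x^\top\beta),\qquad \tilde s^{2(\gamma)}=D+w(Z)\frac{D^2}V(\gamma Z^2-1).
$$
Write $I_i^{(\gamma)}(\psi)$ for the interval $\tilde\theta_i^{(\gamma)}\pm c\,\tilde s_i^{(\gamma)}$, with a negative variance replaced by zero.

For $\gamma\in(0,1]$, the estimator $\hat\psi^{(\gamma)}$ maximizes the sum of $w(Z)$ over the areas, on a parameter space $\Psi$. For $\gamma=0$, it is the maximum likelihood estimator over $\mathbb R^p\times[0,\infty)$. The interval of KIS is $\hat I_i^{(\gamma)}=I_i^{(\gamma)}(\hat\psi^{(\gamma)})$. Given a finite set $\Gamma\subset[0,1]$ containing $0$ and at least one positive value, they select
$$
\gamma_{op}=\operatorname*{argmin}_{\gamma\in\Gamma}\sum_{i=1}^m\hat s_i^{2(\gamma)},
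$$
where $\hat s_i^{2(\gamma)}$ is $\tilde s_i^{2(\gamma)}$ evaluated at $\hat\psi^{(\gamma)}$. All ties are broken without regard to the order of the areas.

### 2.2 Excess coverage and calibration

Define
$$
a(z)=1-w(z),\qquad \mu(z)=\sqrt\lambda\,a(z)z,\qquad s(z)^2=1+\lambda\{a(z)+\gamma z^2w(z)\}.
$$
The function $s^2$ is positive everywhere if and only if $\kappa<1+1/\lambda$.

Under (1), $Z$ and $U=(\theta-\tilde\theta^{(0)})/\tilde s^{(0)}$ are independent standard normal variables. Moreover, $\theta\in I^{(\gamma)}(\psi)$ if and only if $|U-\mu(Z)|<cs(Z)$. By symmetry, the coverage at the true parameter is $1-\alpha+\Delta$, where
$$
\Delta=\alpha-2E\,\bar\Phi\{cs(Z)-\mu(Z)\}. \tag{3}
$$

We can remove $\Delta$ by adjusting the critical value, an idea that goes back to Cox (1975). Here the adjustment must vanish for outlying observations. Let $\nu=\nu(A,D)$ solve
$$
2E\,\bar\Phi\{ce^{-\nu w(Z)}s(Z)-\mu(Z)\}=\alpha,\qquad Z\sim N(0,1). \tag{4}
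$$
The left side increases from $0$ to $1$ with positive derivative in $\nu$. Hence the root is unique and smooth in $(A,D,\gamma)$, and it has the sign of $\Delta$. We put $\nu=0$ if $\kappa\ge1+1/\lambda$.

The calibrated interval $\hat J_i^{(\gamma)}$ is $\tilde\theta_i^{(\gamma)}\pm ce^{-\nu w(Z_i)}\tilde s_i^{(\gamma)}$, evaluated at $\hat\psi^{(\gamma)}$. It is strictly shorter than $\hat I_i^{(\gamma)}$ whenever the estimated $\Delta$ is positive.

## 3 Coverage properties

### 3.1 Properties under correct specification

We first determine the sign of the excess coverage.

**Theorem 1.** *Let $\gamma\in(0,1]$, $\lambda>0$ and $0<\kappa<1+1/\lambda$. If*
$$
\kappa\Big(1+\frac{\gamma}{1+\lambda}\Big)\le1, \tag{5}
$$
*then $\Delta>0$ for every $\alpha\in(0,0.1]$. If (5) fails, then $\Delta<0$ for all sufficiently small $\alpha$.*

With $t=A/(A+D)$, condition (5) reads
$$
2\pi(A+D)\ge(1+\gamma t)^{2(1+\gamma)/\gamma}.
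$$
The right side increases with $\gamma$. So (5) holds for all $\gamma\le1$ exactly when $2\pi D\ge(1-t)(1+t)^4$, and the last expression is largest at $t=3/5$. Therefore **(5) holds for all $A>0$ and all $\gamma\in(0,1]$ if and only if $D\ge2^{12}/(5^5\pi)=0.417\ldots$**

The interval depends on the unit of measurement through $\kappa$, and the $D_i$ are known. One can thus ensure (5) by choosing a unit in which every $D_i\ge0.42$. The condition $2\pi(A+D)>1$, considered in Section S3 of KIS, does not imply (5).

The next result applies at any level.

**Proposition 1.** *Fix $\alpha\in(0,1)$. As $\gamma\to0$ with $A$ and $D$ fixed,*
$$
\Delta=\tfrac12c\phi(c)\lambda\{3+\log(2\pi V)\}\gamma+O(\gamma^2).
$$
*As $\lambda\to0$ with $V$ and $\gamma$ fixed,*
$$
\Delta=c\phi(c)\kappa\{(1+\gamma)^{-3/2}-\kappa(1+2\gamma)^{-3/2}\}\lambda+O(\lambda^2).
$$

KIS assume $2\pi V>e^{-3}$. Under that assumption, the first formula shows that $\Delta$ is positive and of exact order $\gamma$ for small $\gamma$. The second shows that the assumption is insufficient at any level. If $2\pi V=1/16$, $\gamma$ is near $1$ and $\lambda$ is small, then $\kappa$ is near $2$ and $\Delta<0$.

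### 3.2 Properties under existence of outlying areas

We now use the contamination model of Huber (1964). The areas are independent and identically distributed. Each has an unobserved label $\iota_i\sim\mathrm{Bernoulli}(\omega)$, independent of $(x_i,D_i)$, where $0\le\omega\le1/2$.

A *regular* area ($\iota_i=0$) follows (1) with parameter $\psi_*=(\beta_*,A_*)$. In an *outlying* area, $\theta_i$ has an arbitrary distribution $\delta$, which may depend on $(x_i,D_i)$. In both cases $y_i=\theta_i+\sqrt{D_i}\,e_i$ with an independent standard normal $e_i$.

Fix a compact set $\Gamma_+\subset(0,1]$ of tuning parameters.

**Condition 1.** The vector $x_i$ is bounded, $E[x_ix_i^\top]$ is positive definite, and $0<D_L\le D_i\le D_U<\infty$.

**Condition 2.** The set $\Psi\subset\mathbb R^p\times(0,\infty)$ is compact and contains $\psi_*$ in its interior.

**Condition 3.** At $A=A_*$, we have $\kappa<1+1/\lambda$ for all $D\in[D_L,D_U]$ and $\gamma\in\Gamma_+$.

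Condition 3 says that the robust variance at the true parameter is positive, which is needed to define the interval. It follows from (5).

With $Z_i$ evaluated at $\psi_*$, put
$$
\chi(z)=(1+z^2)e^{-\gamma z^2/2},\qquad \rho_\gamma=E[\chi(Z_i)\mid\iota_i=1].
$$
This quantity is at most a constant multiple of the $\rho$ of KIS, and it is bounded uniformly in $\delta$. Let $\bar\Delta_\gamma$ be the expectation over $D_i$ of (3) at $A=A_*$.

All constants below may depend on $\alpha$, $\Gamma_+$, $\Psi$, $\psi_*$, $D_L$, $D_U$ and the law of $(x_i,D_i)$. They do not depend on $m$, $\omega$ or $\delta$.

**Theorem 2.** *Under Conditions 1–3, for $\alpha\in(0,1)$ and $\gamma\in\Gamma_+$,*
$$
\begin{aligned}
P(\theta_i\in\hat I_i^{(\gamma)}\mid\iota_i=0)&=1-\alpha+\bar\Delta_\gamma+O(\omega\rho_\gamma+m^{-1}),\\
P(\theta_i\in\hat I_i^{(\gamma)}\mid\iota_i=1)&=1-\alpha+O(\rho_\gamma+m^{-1}).
\end{aligned}
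$$
*Consequently,*
$$
P(\theta_i\in\hat I_i^{(\gamma)})=1-\alpha+(1-\omega)\bar\Delta_\gamma+O(\omega\rho_\gamma+m^{-1}).
$$

When $\bar\Delta_\gamma>0$, the coverage therefore exceeds $1-\alpha$ as soon as $\omega\rho_\gamma+m^{-1}$ is below a fixed constant. For large $m$, this includes every $\delta$ if $\omega$ is small, and every $\omega\le1/2$ if $\delta$ is well separated.

**Theorem 3.** *Under Conditions 1–3, the conclusions of Theorem 2 hold for $\hat J_i^{(\gamma)}$ with $\bar\Delta_\gamma$ replaced by zero. In particular, for $\alpha\in(0,1)$ and $\gamma\in\Gamma_+$,*
$$
P(\theta_i\in\hat J_i^{(\gamma)})=1-\alpha+O(\omega\rho_\gamma+m^{-1}).
$$

We next turn to the selected interval. The difficulty is that the rule may choose the non-robust value $\gamma=0$ although outlying areas are present.

**Theorem 4.** *Assume Conditions 1–3 with $\Gamma_+=\Gamma\setminus\{0\}$, and let $\rho=\rho_{\min\Gamma_+}$. If $\bar\Delta_\gamma>0$ for all $\gamma\in\Gamma_+$, then*
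$$
P(\theta_i\in\hat I_i^{(\gamma_{op})})\ge1-\alpha-C(\omega\rho+m^{-1})
$$
*for all $m$, $\omega$ and $\delta$. In particular, this holds under Conditions 1 and 2 alone if $D_L\ge0.42$ and $\alpha\le0.1$.*

Both terms in this bound are needed.

**Proposition 2.** *Let $x_i=D_i=A_*=1$ and $\alpha=0.05$. If $\omega=0$, the coverage of $\hat I_i^{(\gamma_{op})}$ is at most $0.95-1/(Cm)$ for large $m$. If $\delta$ is the point mass at $\beta_*$ and $\omega>0$ is small, the coverage has upper limit at most $0.95-0.007\omega$ as $m\to\infty$.*

## 4 Discussion

With a suitable unit of measurement, the adaptive interval of KIS is valid at the usual levels up to an error of exact order $\omega\rho+m^{-1}$. When $\gamma$ is fixed, calibration removes its excess coverage.

Some questions remain. We have not proved that (5) gives $\Delta>0$ for $\alpha>0.1$. Theorem 1 also characterizes validity at all levels of at least 90% simultaneously, so at a single level such as 95% a weaker condition may suffice. Finally, Theorem 3 does not cover a data-selected $\gamma$.

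---

# Supplementary Material

## S1 Proofs for Section 3.1

Write
$$
q=\gamma z^2,\qquad g=\frac\gamma{1+\lambda},\qquad c_1^2=c^2\,\frac{1+\gamma}{1+g}\ge c^2,
$$
$$
b(z)=cs(z)-\mu(z),\qquad b_0(z)=c\sqrt{1+\lambda}-\sqrt\lambda z .
$$
Since $E\bar\Phi(b_0(Z))=\alpha/2$, we have
$$
\Delta/2=E[\bar\Phi(b_0(Z))-\bar\Phi(b(Z))].
$$
Note that $\alpha\le0.1$ implies $c^2\ge2.7$.

### S1.1 Auxiliary results

For small $\gamma$ we compare the curve $u=b(z)$ with a rotating line (Lemma S1). For larger $\gamma$ we use convexity (Lemmas S2 and S3).

**Lemma S1.** *If $\kappa\le1$, $c^2\ge2.7$, $\gamma c^2\sqrt\lambda\le1$ and $c^2\lambda/\gamma\ge13$, then $\Delta>0$.*

*Proof.* For a real $k$, put $\sigma=\sqrt{1+k^2}$ and
$$
M(z,k)=\int_{-z}^z\phi(t)\bar\Phi(c\sigma-kt)\,dt .
$$
Then $M(0,k)=0$ and $M(\infty,k)=\alpha/2$. The $t$-derivative of $\phi(t)\phi(c\sigma-kt)$ is that function multiplied by $-\sigma^2(t-ck/\sigma)$. Hence
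$$
\partial_kM=-\sigma^{-2}\phi(z)\{\phi(c\sigma-kz)-\phi(c\sigma+kz)\}.
$$
Now take $k=k(z)=\sqrt\lambda\,a(z)$, so that $\mu=kz$ and $k'=\sqrt\lambda\gamma zw$. Put
$$
t_0=c\sigma,\quad t_1=cs,\quad T=\tanh(t_0\mu),\quad \zeta=k'T/\sigma^2,\quad \epsilon=\zeta t_0,
$$
and let $f(t)=\phi(t-\mu)+\phi(t+\mu)=2\phi(t)e^{-\mu^2/2}\cosh(t\mu)$. Integrating the total derivative of $M(z,k(z))$ over $z>0$ and using (3) gives
$$
\frac\Delta2=\int_0^\infty\phi(z)\Big\{\int_{t_0}^{t_1}f(t)\,dt-\zeta f(t_0)\Big\}dz. \tag{S1}
$$
We show that the braces are positive for every $z>0$.

Since $\kappa\le1$, we have $a\ge w(e^{q/2}-1)\ge qw/2$. Together with $\gamma c^2\sqrt\lambda\le1$, this gives
$$
c^2k'^2\le zk'\le2k.
$$
Two bounds follow. The first is
$$
\zeta^2\le\frac{2k}{c^2(1+k^2)^2}\le\frac{0.65}{2.7}<\frac14,\qquad\text{so that}\quad \frac\zeta{t_0}\le0.3.
$$
The second is $\zeta\mu T=k\,zk'\,T^2/\sigma^2\ge\epsilon^4/2$, so that
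$$
\zeta(t_0-\mu T)\le\epsilon-\epsilon^4/2\le0.6 .
$$
Convexity of $\log\cosh$ gives $f(t_0+y)\ge f(t_0)\exp\{-(t_0-\mu T)y-y^2/2\}$. By Jensen's inequality on $[0,1]$ and on $[1,2]$,
$$
\int_{t_0}^{t_0+2\zeta}f\ \ge\ \zeta f(t_0)\int_0^2e^{-0.6y-y^2/8}dy\ \ge\ \zeta f(t_0)(e^{-0.342}+e^{-1.192})\ >\ \zeta f(t_0).
$$

It remains to check that $t_1\ge t_0+2\zeta$. Since $(t_0+2\zeta)^2-t_0^2=4\epsilon(1+\zeta/t_0)\le5.2\epsilon$, it suffices that $R=(t_1^2-t_0^2)/(2\epsilon)\ge2.6$. We have $t_1^2-t_0^2=c^2\lambda w(a+q)$, and therefore
$$
R=\frac{a+q}{2aq}\,y\coth y,\qquad y=t_0\mu,\qquad y^2\ge\frac{c^2\lambda}\gamma a^2q .
$$
From $(y\coth y)^2\ge1+2y^2/3$ and the arithmetic–geometric mean inequality, $(y\coth y)^3\ge\sqrt3\,y^2$. Also $(a+q)^3\ge27aq^2/4$. Thus
$$
R^3\ge\frac{27\sqrt3}{32}\cdot13>2.6^3. \qquad\blacksquare
$$

In the next two lemmas, put $v(z)=(1+g)w(z)$ and $z_1=c\sqrt{1+1/\lambda}$. Then $b_0(z_1)=0$, and (5) gives $v(z)\le e^{-q/2}$.

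**Lemma S2.** *If (5) holds and $c^2\ge2.7$, then for every $u\le0$,*
$$
\int_{z_1}^\infty1\{b(z)<u\}\phi(z)\,dz\le\int_{z_1}^\infty\{1-v(z)\}1\{b_0(z)<u\}\phi(z)\,dz.
$$

*Proof.* The set $\{b_0<u\}$ is $(z_0,\infty)$, where $z_0=z_1-u/\sqrt\lambda>c$. Put
$$
t=(z^2-z_0^2)/2,\qquad \xi=v(z_0)/(1+\gamma),\qquad B=\lambda/(1+\lambda).
$$
Then $v(z)=(1+\gamma)\xi e^{-\gamma t}$ and $\xi\le(1+\gamma)^{-2}\le1/(1+2\gamma)$.

Suppose that $z>z_1$ and $b(z)<u$. Since $s^2\ge(1+\lambda)(1-Bw)$, we get $az>z_0\sqrt{1-Bw}$. Using $1-B\ge g$ and $a\le1-v/(1+\gamma)$,
$$
t>\frac{z_0^2}2\cdot\frac{w(a+1-B)}{a^2}\ge\frac{z_0^2}2\cdot\frac va\ge\frac{1.35\,v}{1-v/(1+\gamma)} .
$$
That is, $t>0$ and
$$
t(e^{\gamma t}-\xi)>1.35(1+\gamma)\xi. \tag{S2}
$$

Let $t_*=-\log(1-\xi)\le\xi/\sqrt{1-\xi}$. From $\gamma\xi\le(1-\xi)/2$ we obtain $\gamma t_*\le1/2$ and $\gamma\xi/(1-\xi)\le\gamma+\xi/2$. Since $e^y-1\le1.3y$ on $[0,1/2]$,
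$$
t_*(e^{\gamma t_*}-\xi)\le\xi\Big\{\sqrt{1-\xi}+\frac{1.3\gamma\xi}{1-\xi}\Big\}\le\xi(1.15+1.3\gamma).
$$
The left side of (S2) is increasing in $t>0$, so (S2) forces $t>t_*$.

The function $F(t)=1\{t>t_*\}-(1-v)$ changes sign once, from negative to positive, and $\int_0^\infty F(t)e^{-t}dt=0$. Moreover,
$$
\phi(z)\,dz=\phi(z_0)(z_0^2+2t)^{-1/2}e^{-t}dt,
$$
and the factor $(z_0^2+2t)^{-1/2}$ is decreasing. Hence $\int_{z_0}^\infty F\phi\,dz\le0$, which proves the claim. $\blacksquare$

**Lemma S3.** *Assume (5) and $c^2\ge2.7$. Define*
$$
d=\frac{c_1^2\lambda\gamma}{(1+\gamma)^2},\qquad r=\frac{\gamma(1+\gamma)}{(1+\lambda+\gamma)^2},\qquad \tau=\frac{c_1^2(1+\gamma)}{2\lambda},\qquad Y=2e^\tau-1,
$$
$$
\Lambda=d\Big\{1-r-\frac{r(1+3d)}{c_1^2(1+d)}\Big\},\qquad \Theta=\frac2Y+\frac1{Y^2}.
$$
*If $\Lambda>\Theta$, then $\Delta>0$.*

*Proof.* For fixed $z$, regard $b$ as a function of $v\in[0,1]$. It is concave and equals $b_0$ at $v=0$. At $v=1$ it equals
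$$
b_1=\sqrt{c_1^2+dX^2}-\sqrt h\,X,\qquad X=\sqrt{1+\gamma}\,z,\qquad h=rd/c_1^2.
$$
Since $h<d$, we have $b_1>0$.

For $z\le z_1$ we also have $b_0\ge0$. Convexity of $\bar\Phi$ on $[0,\infty)$ then gives
$$
\bar\Phi(b)\le(1-v)\bar\Phi(b_0)+v\bar\Phi(b_1).
$$
For $z>z_1$, split the event $\{U>b\}$ according to the sign of $U$. The part with $U>0$ has probability at most $1/2$, and Lemma S2 bounds the part with $U\le0$. This gives
$$
\int_{z_1}^\infty\bar\Phi(b)\phi\le\int_{z_1}^\infty\{(1-v)\bar\Phi(b_0)+v/2\}\phi .
$$

Let $\tilde E$ denote expectation under the density proportional to $v\phi$. Under this density $X$ is standard normal, so $\tilde E\bar\Phi(b_0)=\bar\Phi(c_1)$. Also $(1+\gamma)z_1^2=c_1^2+2\tau$. Therefore
$$
\frac{\Delta}{2Ev(Z)}\ge\bar\Phi(c_1)-\tilde E\bar\Phi(b_1)-\tfrac12\bar\Phi\big(\sqrt{c_1^2+2\tau}\big). \tag{S3}
$$

On $t\ge0$, the function $\bar\Phi(t)e^{t^2/2}$ decreases and $t\bar\Phi(t)e^{t^2/2}$ increases. The first fact bounds the last term of (S3) by $\frac12e^{-\tau}\bar\Phi(c_1)$.

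For the middle term, take independent standard normal $U$ and $X$. Then
$$
2\tilde E\bar\Phi(b_1)=P\{(U+\sqrt hX)^2-dX^2>c_1^2\}.
$$
The quadratic form has eigenvalues $\ell\ge1$ and $-d/\ell$, and its trace is $1+h-d$. Hence $j=1-1/\ell$ satisfies $j=h/(\ell+d)\le h/(1+d)$. Diagonalizing the form and using both monotonicity facts, we find
$$
\tilde E\bar\Phi(b_1)\le\frac{\bar\Phi(c_1/\sqrt\ell)}{\sqrt{1+d/\ell^2}}\le\frac{\sqrt\ell\,e^{c_1^2j/2}}{\sqrt{1+d/\ell^2}}\,\bar\Phi(c_1).
$$
It follows that
$$
\Big\{\frac{\bar\Phi(c_1)}{\tilde E\bar\Phi(b_1)}\Big\}^2\ge\{1-j+d(1-j)^3\}e^{-c_1^2j}\ge1+d-j(1+3d)-(1+d)c_1^2j\ge1+\Lambda .
$$
So (S3) is positive if $(1+\Lambda)^{-1/2}+\frac12e^{-\tau}<1$, and this is equivalent to $\Lambda>\Theta$. $\blacksquare$

### S1.2 Proof of Theorem 1

*Sufficiency.* Assume (5) and $c^2\ge2.7$. We show that Lemma S1 or Lemma S3 always applies.

We first bound $\Theta$. We have $Y\ge(1+\tau)^2\ge4\tau$. Also $Y\ge3.4\tau^2$, because the minimum of $Y/\tau^2$ is $3.42\ldots$, attained where $(2-\tau)e^\tau=1$. Hence
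$$
\sqrt\tau\,\Theta\le\frac{2\sqrt\tau}{(1+\tau)^2}+\frac{\sqrt\tau}{(1+\tau)^4}<0.872,\qquad \tau^2\Theta\le\frac2{3.4}+\frac1{16}<0.651. \tag{S4}
$$
The two terms in the first bound are largest at $\tau=1/3$ and $\tau=1/7$, respectively. Put $\eta=\gamma c^2\sqrt\lambda$.

*Case 1: $\lambda\ge7/4$.* If $\eta\le1$, then $c^2\lambda/\gamma\ge c^4\lambda^{3/2}>13$, and Lemma S1 applies.

Otherwise $\eta\ge\max(1,3.57\gamma)$. We have $r\le\gamma/(4\lambda)\le\gamma/7$, so
$$
\Lambda\ge d(1-2.12r)\ge d(1-0.303\gamma).
$$
Also $(1+g)^{-3/2}\ge1-0.546\gamma$ and $d\sqrt\tau=c\eta/\{\sqrt2(1+g)^{3/2}\}$. Thus
$$
\sqrt\tau\,\Lambda\ge1.16\max(1,3.57\gamma)(1-0.303\gamma)(1-0.546\gamma).
$$
The right side decreases on $[0,1/3.57]$ and is log-concave on $[1/3.57,1]$. It exceeds $0.89$ at $\gamma=1/3.57$ and $1.3$ at $\gamma=1$. By (S4), Lemma S3 applies.

*Case 2: $\lambda<7/4$.* Let $\gamma_0=3\lambda/c^6\le0.1525\lambda$. If $\gamma\le\gamma_0$, then $c^2\lambda/\gamma\ge c^8/3>13$ and $\eta\le3\lambda^{3/2}/c^4<1$, so Lemma S1 applies.

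Suppose that $\gamma>\gamma_0$. Since $d\le7c_1^2/16$, we have
$$
\frac{1+3d}{1+d}\le\frac{3+d}2\le c_1^2,
$$
and hence $\Lambda\ge d(1-2r)$. Moreover, $r\le\gamma/(1+\gamma+2\lambda)$ and $d\tau^2=c_1^6\gamma/(4\lambda)$. Therefore
$$
\tau^2\Lambda\ge\frac{c^6}{4\lambda}\Big(\gamma-\frac{2\gamma^2}{1+\gamma+2\lambda}\Big).
$$
The right side is concave in $\gamma$. At $\gamma=1$ it equals $c^6/\{4(1+\lambda)\}>1$. At $\gamma=\gamma_0$ it is at least
$$
\frac34\Big(1-\frac{0.305\lambda}{1+2\lambda}\Big)>0.66.
$$
By (S4), Lemma S3 applies.

*Necessity.* Suppose that (5) fails, and let $c\to\infty$. We compare the positive and negative parts of the integrand in
$$
\Delta/2=\int\{\Phi(b)-\Phi(b_0)\}\phi\,dz.
$$
We have $|b-b_0|\le Cc(1+z^2)e^{-q/2}$. So the positive part is at most
$$
Cc(1+z^2)\exp[-\{(1+\gamma)z^2+\max(b_0,0)^2\}/2].
$$
The expression in braces is at least $c_1^2$, which is the squared distance from the origin to the half-plane $\{u\ge b_0\}$ in the coordinates $(X,u)$. The range $|z|\le2c_1$ has length $O(c)$, and the remaining range is negligible. The positive part thus integrates to at most $\exp\{-c_1^2/2+o(c^2)\}$.

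On the other hand, $s(0)^2<1+\lambda$, so the interval $|z|\le c^{-2}$ contributes $-\exp\{-c^2s(0)^2/2+o(c^2)\}$. Failure of (5) means precisely that
$$
s(0)^2=1+\lambda(1-\kappa)<\frac{1+\gamma}{1+g}=\frac{c_1^2}{c^2}.
$$
The negative part therefore dominates for large $c$. $\blacksquare$

### S1.3 Proof of Proposition 1

In both limits $s$ stays bounded away from zero. Expanding $\bar\Phi(cs-\mu)+\bar\Phi(cs+\mu)$ in $(s^2,\mu^2)$ around $(1,0)$ gives
$$
\Delta=c\phi(c)E[s^2-1-\mu^2]+O(E[(s^2-1)^2+\mu^4]).
$$
The remainder is $O(\gamma^2)$ in the first limit and $O(\lambda^2)$ in the second. Since $s^2-1=\lambda(za)'$, integration by parts yields
$$
E[s^2-1-\mu^2]=\lambda E[awZ^2]=\lambda\kappa\{(1+\gamma)^{-3/2}-\kappa(1+2\gamma)^{-3/2}\}.
$$
This proves the second formula. The first follows from $\kappa=1-\frac\gamma2\log(2\pi V)+O(\gamma^2)$. $\blacksquare$

## S2 Proofs for Section 3.2

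Write $\varepsilon=\omega\rho_\gamma$. By enlarging the constants, we may assume that $\varepsilon$ is small and $m$ is large. The letter $C$ denotes a constant that may change from line to line. By symmetry it suffices to consider area 1.

### S2.1 Auxiliary results

Fix $\gamma\in\Gamma_+$. Write $\hat\psi=\hat\psi^{(\gamma)}$, and let $\hat\psi_-$ be the same estimator computed without area 1.

**Lemma S4.** *Let $\mathcal B$ be any sufficiently small fixed ball centered at $\psi_*$. For small $\varepsilon$ and large $m$, there is an event $G$, determined by areas $2,\dots,m$, with $P(G^c)\le Ce^{-m/C}$ and the following properties. On $G$, both estimators lie in $\mathcal B$ and $\|\hat\psi-\hat\psi_-\|\le C/m$. Furthermore,*
$$
\|E[(\hat\psi_--\psi_*)1_G]\|+E[\|\hat\psi_--\psi_*\|^21_G]\le C(\varepsilon+m^{-1}).
$$

*Proof.* Let $w_\psi$ be the weight of one area at $\psi$, and let $Z$ be its standardized residual at $\psi_*$. On the convex hull of $\Psi$, the function $w_\psi$ and its first three $\psi$-derivatives are bounded by $Ce^{-Z^2/C}$. Write
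$$
Ew_\psi=(1-\omega)M_0(\psi)+\omega M_1(\psi),
$$
according to the label. By Jensen's inequality, $\omega M_1$ and its first two derivatives are $O(\varepsilon^{1/C})$, uniformly on $\Psi$. At the true parameter, the definition of $\rho_\gamma$ gives the sharper bound $\omega\nabla M_1(\psi_*)=O(\varepsilon)$.

With $V_*=A_*+D$, direct integration shows that $M_0$ is a constant multiple of
$$
E\Big[\frac{V^{1/\{2(1+\gamma)\}}}{\sqrt{V+\gamma V_*}}\exp\Big\{-\frac{\gamma(x^\top(\beta-\beta_*))^2}{2(V+\gamma V_*)}\Big\}\Big].
$$
The logarithm of the first factor has $V$-derivative $\gamma(V_*-V)/\{2(1+\gamma)V(V+\gamma V_*)\}$. By Condition 1,
$$
M_0(\psi_*)-M_0(\psi)\ge\|\psi-\psi_*\|^2/C\quad\text{on }\Psi.
$$
So for small $\varepsilon$, the function $Ew_\psi$ is strongly concave on $\mathcal B$. Its value at $\psi_*$ also exceeds, by a fixed margin, all its values outside the interior of $\mathcal B$.

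Let $G$ be the event that the averages over areas $2,\dots,m$ of $w_\psi$ and its Hessian are uniformly within a small constant of their expectations. Hoeffding's inequality on a finite net bounds $P(G^c)$. On $G$, the sample objectives with and without area 1 inherit both properties of $Ew_\psi$. The gradient contributed by area 1 is bounded, so strong concavity gives $\|\hat\psi-\hat\psi_-\|\le C/m$.

Let $S$ and $H$ be the average gradient and Hessian at $\psi_*$ over areas $2,\dots,m$. On $G$, strong concavity and Taylor's formula give $\|\hat\psi_--\psi_*\|\le C\|S\|$ and
$$
\hat\psi_--\psi_*=-(EH)^{-1}S+O(\|S\|^2+\|H-EH\|^2).
$$
The result follows because $S$ is bounded, $ES=O(\varepsilon)$, $E\|S\|^2=O(\varepsilon^2+m^{-1})$ and $E\|H-EH\|^2=O(m^{-1})$. $\blacksquare$

**Lemma S5.** *Let the random variable $r\ge0$ and the event $G$ be independent of area 1. Suppose that on $G$ the endpoints of a random interval $I$ are within $C\chi(Z_1)+r$ of $y_1\pm c\sqrt{D_1}$. Then*
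$$
|P(\theta_1\in I\mid\iota_1=1)-(1-\alpha)|\le C'(\rho_\gamma+Er)+P(G^c).
$$

*Proof.* On $G$, the events $\{\theta_1\in I\}$ and $\{|e_1|<c\}$ can differ only if
$$
\big||e_1|-c\big|\le Cr\qquad\text{or}\qquad\big||e_1|-c\big|\le C\chi(Z_1).
$$
The first event has probability $O(Er)$.

For the second, condition on $(\theta_1,x_1,D_1)$ and write $Z_1=u+\sqrt B\,e_1$, where $B=D_1/(A_*+D_1)$. Since $\chi$ is bounded, the event forces $|e_1|\le C_1$ for a constant $C_1$. Its conditional probability is thus at most
$$
C\sup_{|e|\le C_1}\chi(u+\sqrt Be).
$$
This supremum is at most $C\,E\chi(u+\sqrt Be_1)$. For bounded $u$ the inequality is clear. For large $|u|$, it holds because $\chi(z)$ eventually decreases in $|z|$, and $e_1\operatorname{sgn}(u)\in[-C_1-1,-C_1]$ with fixed positive probability. Averaging over $(\theta_1,x_1,D_1)$ gives $O(\rho_\gamma)$. $\blacksquare$

### S2.2 Proofs of Theorems 2 and 3

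By Condition 3, we can choose $\mathcal B$ so that $\tilde s^{2(\gamma)}$ is bounded away from zero on $\mathcal B$. The endpoints of $I_1^{(\gamma)}(\psi)$ then have two properties on $\mathcal B$, uniformly in the data:

(a) Their first two $\psi$-derivatives are bounded.

(b) They are within $C\chi(Z_1(\psi))$ of $y_1\pm c\sqrt{D_1}$, where $Z_1(\psi)$ is the standardized residual at $\psi$.

Suppose first that area 1 is regular. Given the data, $\theta_1$ is normal with variance bounded away from zero. By (a) and Lemma S4, replacing $\hat\psi$ by $\hat\psi_-$ changes the coverage by $O(m^{-1})$. By (a) again,
$$
k(\psi)=P(\theta_1\in I_1^{(\gamma)}(\psi)\mid\iota_1=0)
$$
has bounded first and second derivatives. Since $\hat\psi_-$ and $G$ are independent of area 1, Taylor's formula and Lemma S4 show that the coverage is
$$
E[k(\hat\psi_-)1_G]+O(m^{-1})=k(\psi_*)+O(\varepsilon+m^{-1}).
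$$
By (3), $k(\psi_*)=1-\alpha+\bar\Delta_\gamma$.

Now suppose that area 1 is outlying. The map $\psi\mapsto\chi(Z_1(\psi))^{1/2}$ is Lipschitz uniformly in the data. Therefore
$$
\chi(Z_1(\hat\psi))\le2\chi(Z_1)+C\|\hat\psi-\psi_*\|^2.
$$
By (b), Lemma S5 applies with $r=C(\|\hat\psi_--\psi_*\|^2+m^{-2})1_G$. Lemma S4 gives $Er=O(\varepsilon+m^{-1})$, and this proves Theorem 2.

The calibrated interval also satisfies (a) and (b), because $\nu$ is smooth and $e^{-\nu w}=1+O(w)$. For that interval, (4) gives $k(\psi_*)=1-\alpha$. This proves Theorem 3. $\blacksquare$

### S2.3 Proof of Theorem 4

Here $\varepsilon=\omega\rho$, which is at least $\omega\rho_\gamma$ for all $\gamma\in\Gamma_+$. Call an event *likely* if its complement has probability $O(\varepsilon+m^{-1})$. Let $N_\gamma$ be the fraction of areas covered by the intervals $\hat I_i^{(\gamma)}$. By exchangeability, the probability to be bounded is $EN_{\gamma_{op}}$.

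*Step 1: positive $\gamma$.* Fix a small $\eta>0$. By Lemma S4 and (a), it is likely that each $\hat I_i^{(\gamma)}$ contains $I_i^{(\gamma)}(\psi_*)$ shortened by $\eta$ at both ends. The indicators of coverage by these shortened intervals are i.i.d. By (3) and Lemma S5, their mean is at least $1-\alpha+\bar\Delta_\gamma/2-C(\eta+\varepsilon)$. Chebyshev's inequality then gives a constant $\Delta_0>0$ such that, on a likely event,
$$
N_\gamma\ge1-\alpha+\Delta_0\quad\text{for all }\gamma\in\Gamma_+. \tag{S5}
$$

In the same way, $m^{-1}\sum_i(\hat s_i^{2(\gamma)}-D_i)$ is likely to lie within any fixed distance of its population value at $\psi_*$. That value is
$$
-(1-\omega)(1+\gamma)^{-3/2}E[\kappa D^2/V_*]+O(\varepsilon), \tag{S6}
$$
which is negative and bounded away from zero.

From now on, $\hat\psi=(\hat\beta,\hat A)$ is the maximum likelihood estimator. At $\gamma=0$ the same criterion equals $-m^{-1}\sum_iD_i^2/(\hat A+D_i)$. Hence there is a constant $A_1>A_*$ such that, on a likely event,
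$$
\gamma_{op}=0\ \Longrightarrow\ \hat A\le A_1. \tag{S7}
$$

*Step 2: notation for $\gamma=0$.* Let $R_i=y_i-x_i^\top\beta_*$, $V_i=A+D_i$ and $V_{i*}=A_*+D_i$. Write $\sum^0$ and $\sum^1$ for $m^{-1}$ times the sums over regular and outlying areas. For a large constant $L$, put
$$
f=\textstyle\sum^11,\qquad T=\sum^1R_i^2,\qquad f_L=\sum^11\{|R_i|\le L\}.
$$
Then $f\le f_L+T/L^2$ and $Ef_L\le C_L\varepsilon$.

For a regular area, let $1-\alpha+k_i(\psi)$ be the probability that $\theta_i\in I_i^{(0)}(\psi)$, given all data and labels. Put $K=\sum^0k_i$. Even if every outlying area is missed,
$$
E[N_01\{\gamma_{op}=0\}]\ge E[\{1-\alpha+K(\hat\psi)-f\}1\{\gamma_{op}=0\}]. \tag{S8}
$$

We record three facts that follow from the normal posterior.

- We have $K(\psi_*)=0$ and $\partial_AK(\psi_*)=g_m$, where $g_m=\sum^0c\phi(c)D_i/(A_*V_{i*})$.
- The derivative $\partial_\beta k_i(\beta_*,A)$ is odd in $R_i$.
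- Given the labels and the $(x_i,D_i)$, the mean of $K(\beta_*,A)$ is
$$
\bar K(A)=2\sum\nolimits^0\Big\{\Phi\Big(c\sqrt{\frac{1+\lambda_ia_i}{1+\lambda_ia_i^2}}\Big)-\Phi(c)\Big\},\qquad \lambda_i=\frac{D_i}{A_*},\quad a_i=1-\frac{V_{i*}}{V_i}.
$$

If $f\le2/3$, then $\bar K$ is bounded below by a positive constant on each compact subset of $(A_*,\infty)$, since $0<a_i<1$ there.

Put $S(A)=\sum^0(R_i^2-V_{i*})/V_i^2$. Let $W$ be the supremum of the norms of the following quantities:

- $S(A)$, $S'(A)$, $\sum^0x_iR_i/V_i$ and $\sum^0x_iR_i/V_i^2$, over $A\in[0,A_1]$;
- $\partial_\beta K(\beta_*,A)$ and $K(\beta_*,A)-\bar K(A)$, over $A\in[A_*/2,A_1]$.

Each of these, and its $A$-derivative, is an average of independent centered terms with bounded variance. The inequality $\sup|F|\le|F(A_*)|+\int|F'|$ therefore gives $EW^2=O(m^{-1})$.

Finally, put $J_m=\sum^0V_{i*}^{-2}$ and $\xi=g_mS(A_*)/J_m$, with $\xi=0$ if there is no regular area. Then $E\xi=0$ and $|\xi|\le CW$.

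*Step 3: distant outlying areas inflate $\hat A$ enough to compensate for being missed.* For a small constant $\eta'$, let $\Omega$ be the likely event on which (S5) and (S7) hold and
$$
f\le2/3,\qquad \textstyle\sum^0x_ix_i^\top\succeq I/C,\qquad W\le\eta',\qquad f_L\le\eta'.
$$
We claim that, for suitable $L$ and $\eta'$,
$$
K(\hat\psi)-f\ge\xi-C(W^2+f_L)\quad\text{on }\Omega\cap\{\gamma_{op}=0\}. \tag{S9}
$$
In this step the constants $C$ do not depend on $L$ or $\eta'\le1$.

Put $b=\hat\beta-\beta_*$, $t=\hat A-A_*$ and $\hat V_i=\hat A+D_i$. The likelihood conditions are
$$
\sum_{i=1}^m\frac{x_i(R_i-x_i^\top b)}{\hat V_i}=0,\qquad \sum_{i=1}^m\frac{(R_i-x_i^\top b)^2-\hat V_i}{\hat V_i^2}\le0,
$$
with equality in the second if $\hat A>0$.

Since $\hat A\le A_1$, the second condition gives $m^{-1}\sum_i(R_i-x_i^\top b)^2\le C$. Also $\sum^0R_i^2\le C$ on $\Omega$. The regular areas then yield $\|b\|\le C$, and the outlying areas yield $T\le C$. In particular, $f\le\eta'+C/L^2$ can be made as small as we wish.

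The first condition gives $\|b\|\le C(W+\sqrt{fT})$, so $\|b\|^2\le C(W^2+f)$. Substituting into the second,
$$
t\sum\nolimits^0\hat V_i^{-2}\ge S(\hat A)+\sum\nolimits^1R_i^2/\hat V_i^2+O(W^2+f). \tag{S10}
$$
Thus $t\ge-C(W+f)$, and so $\hat A\ge A_*/2$. It follows that (S10) is an equality and that $|t|\le C(W+f+T)$. Expanding $K$ in $\beta$, we also have
$$
K(\hat\psi)\ge K(\beta_*,\hat A)-C(W^2+f).
$$

We now distinguish two cases, using a small constant $\eta_0$.

If $T\le\eta_0$, then $t^2\le C(W^2+f+\eta_0T)$. Expansion around $A_*$ gives
$$
tJ_m\ge S(A_*)+T/C-C(W^2+f+t^2),\qquad K(\beta_*,\hat A)\ge g_mt-Ct^2.
$$
The ratio $g_m/J_m$ is bounded above and away from zero. So for $\eta_0$ small enough,
$$
K(\hat\psi)-f\ge\xi+T/C-C(W^2+f).
$$
Since $f\le f_L+T/L^2$, a large $L$ gives (S9).

If $T>\eta_0$, take $L$ larger and $\eta'$ smaller if necessary. Then (S10) gives $t\ge\eta_0/C$, so $\bar K(\hat A)\ge\Delta_1$ for a constant $\Delta_1>0$ that depends on $\eta_0$ but not on $L$ or $\eta'$. Hence
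$$
K(\hat\psi)-f\ge\Delta_1-C(W+f)\ge\xi,
$$
and (S9) holds again.

*Step 4: conclusion.* For small $\eta'$ we have $\xi\le\Delta_0$ on $\Omega$. Combining (S5), (S8) and (S9),
$$
EN_{\gamma_{op}}\ge1-\alpha+E[\xi1_\Omega]-C\{EW^2+Ef_L+P(\Omega^c)\}.
$$
Because $E\xi=0$,
$$
|E[\xi1_\Omega]|\le\{E\xi^2\,P(\Omega^c)\}^{1/2}=O(\varepsilon+m^{-1}).
$$
This proves the bound. The last assertion of the theorem follows from Theorem 1 and the calculation after it. $\blacksquare$

### S2.4 Proof of Proposition 2

At $\omega=0$, the population criterion (S6) equals $-\kappa(1+\gamma)^{-3/2}/2$. It is uniquely minimized at $\gamma=0$, since $\kappa<1$ for $\gamma>0$. By continuity, Lemma S4 and exponential concentration of the sample averages, $P(\gamma_{op}\ne0)\le Ce^{-m/C}$ for all small $\omega\ge0$. It therefore suffices to study $\hat I_1^{(0)}$.

Let $\omega=0$. Given the data, the coverage is largest when the interval is centered at the posterior mean. It is thus at most
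$$
F(\hat A),\qquad F(A)=2\Phi\big(c\sqrt{2A/(1+A)}\big)-1.
$$
The function $F$ is increasing and concave, with $F(1)=0.95$. The estimator $\hat A$ is distributed as the positive part of $2\chi^2_{m-1}/m-1$, so $E\hat A=1-2/m+O(e^{-m/C})$. Jensen's inequality proves the first claim.

For the second claim, $(\hat\beta,\hat A)\to(\beta_*,1-\omega)$ in probability. The coverage of a regular area then has upper limit at most
$$
F(1-\omega)=0.95-\tfrac12c\phi(c)\,\omega+O(\omega^2).
$$
The coverage of an outlying area is at most $1$. So the overall upper limit is at most
$$
0.95-\{\tfrac12c\phi(c)-0.05\}\omega+O(\omega^2).
$$
Since $\frac12c\phi(c)=0.0572\ldots$, the claim follows. $\blacksquare$
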